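\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collapse, revival, and decoherence threshold of a photon-dressed atomic ensemble at its quantum critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Loschmidt echo of a Dicke ensemble of $N$ atoms, prepared at or near its quantum critical point, when an extra atom shifts the cavity frequency by $\pm\delta$. We keep $N$ finite, go beyond short times, and bound every error. At the critical point the echo falls to a floor of order $\delta^{-1/2}N^{-1/3}$, which we obtain in closed form. It then revives in narrow peaks at the roots of $\tan\theta+\tanh\theta=0$, where $\theta\propto\sqrt{\delta}\,t$. The peak heights tend to universal nonzero values for $N^{-2/3}\ll\delta\ll N^{-1/6}$, and to zero for $\delta\gg N^{-1/6}$. We also prove that the infinite-time average of the echo tends to zero if and only if $\delta N^{2/3}\to\infty$. This is the threshold for the ensemble to keep a lasting record of the atom, as a cloud chamber does.
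\end{abstract}

\maketitle

\section{\label{sec:1}Introduction}

At a quantum phase transition (QPT) the gap of a many-body system closes, and a weak perturbation can change its motion drastically~\cite{Sachdev}. This sensitivity appears in the Loschmidt echo (LE), which measures the coherence of a two-level probe~\cite{Quan}. Huang \emph{et al.}~\cite{Huang} applied the idea to the Dicke model~\cite{Dicke,Emary}. In their scheme an extra, far-detuned atom shifts the cavity frequency by $\pm\delta$ according to its state. They obtained the short-time law
\begin{equation}
L(t)\approx\exp(-4\gamma\delta^{2}t^{2}),\label{gauss}
\end{equation}
where $\gamma$ is the photon number variance, and likened the ensemble to a cloud chamber. Their $\gamma$ comes from the large-$N$ harmonic approximation and diverges at the critical point. The scheme was later carried over to the Rabi model~\cite{Hu}.

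Related echoes have been studied in two ways. For $N=\infty$, the return probability after a quench within one phase is known at all times. It has a $1/t$ decay and periodic recurrences~\cite{Paraan,Wang}. For finite $N$ there are scaling theories~\cite{Vicari,Hwang} and numerical studies~\cite{Relano}. The closest work is that of Hwang \emph{et al.}~\cite{Hwang}. For this universality class they identified the scaling variable $\delta N^{2/3}$ and predicted a minimum return probability proportional to $N^{-1/3}$, supported by numerics. The critical exponents and the underlying quartic oscillator are known from expansions and scaling arguments~\cite{Vidal,Liberti,LiWang}. Rigorous results include the spectra of gapped mean-field spin models~\cite{Manai} and photon number bounds across the Rabi transition~\cite{Unanyan}.

In this paper we solve the problem of Ref.~\cite{Huang} in its cloud chamber regime. There the two states of the extra atom drive the ensemble into \emph{opposite} phases, so that one branch is unstable. We prove three results which, to our knowledge, are new. First, the LE collapses to a floor given in closed form by Eq.~(\ref{floor}). The same proof supplies the amplitude of the $N^{-1/3}$ law of Ref.~\cite{Hwang}. Second, the LE revives to heights that stay finite as $N\to\infty$, Eq.~(\ref{revival}). These revivals are controlled by a second variable, $\delta N^{1/6}$, which is absent from the single-mode scaling theory. Third, we find the necessary and sufficient condition for the infinite-time average of the LE to vanish, Eq.~(\ref{threshold}).

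Section~\ref{sec:2} fixes the model and its scales. Section~\ref{sec:3} controls the ground state and the dynamics at finite $N$. The collapse and the revivals are derived in Sec.~\ref{sec:4}, and the threshold for a lasting record in Sec.~\ref{sec:5}. We conclude in Sec.~\ref{sec:6}. The Appendix contains the Bogoliubov transformation.

\section{\label{sec:2}Model and Hamiltonian}

We set $\hbar=1$ and measure frequencies in a fixed unit. For $N$ atoms in the symmetric subspace, the Holstein-Primakoff form~\cite{HP} of the Dicke Hamiltonian is
\begin{align}
H_G&=\omega n+\omega_0m+g(a+a^\dag)(\tilde b+\tilde b^\dag),\notag\\
\tilde b&=\sqrt{(1-m/N)_+}\;b,\label{HG}
\end{align}
with $n=a^\dag a$ and $m=b^\dag b$. The physical space $\mathcal H_N$ is $m\le N$. Taking the positive part extends $H_G$ to the whole two-mode Fock space, where it commutes with the projector on $\mathcal H_N$. The levels $E_0\le E_1\le\cdots$ and the ground state $G$ always refer to $\mathcal H_N$. The critical coupling is $g_c=\sqrt{\omega\omega_0}/2$.

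As in Ref.~\cite{Huang}, the two states of the extra atom select the Hamiltonians $H_\pm=H_G\pm\delta n$, and
\begin{equation}
L(t)=|D(t)|^2,\qquad D(t)=\langle G|e^{iH_-t}e^{-iH_+t}|G\rangle .
\end{equation}
Since $L$ is even in $\delta$, we take $\delta>0$.

We introduce the parameters
\begin{gather}
w=4g^2/\omega,\qquad \epsilon=\omega_0-w=\omega_0(1-g^2/g_c^2),\notag\\
\Omega=\sqrt{\omega^2+w^2},\qquad s=\omega/\Omega,\qquad c=w/\Omega .
\end{gather}
Writing $a=(x+ip)/\sqrt2$ and $b=(y+iq)/\sqrt2$, we define a soft mode $(X,P)$ and a gapped mode $(Y,\Pi)$ by
\begin{align}
x&=\sqrt\omega\,(cX+sY),& p&=(cP+s\Pi)/\sqrt\omega,\notag\\
y&=\sqrt w\,(cY-sX),& q&=(c\Pi-sP)/\sqrt w .\label{modes}
\end{align}
Let $\zeta=(\zeta_1,\zeta_2)=(\sqrt\Omega\,Y,\Pi/\sqrt\Omega)$ and $B=(\zeta_1+i\zeta_2)/\sqrt2$, and let $\chi$ be the vacuum of $B$. A tilde on an operator linear in $b,b^\dag$ means that $b$ is replaced by $\tilde b$. With $E_*=(\Omega-\omega-w)/2$ we have exactly
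\begin{align}
H_\pm&=E_*+Q_\pm+\epsilon m+V,\notag\\
Q_\pm&=\Omega B^\dag B+\tfrac12P^2\pm\delta n,\notag\\
V&=\sqrt{\omega w}\;x(\tilde y-y).\label{split}
\end{align}

The width $\ell$ of the soft mode and two parameters $\lambda,\mu$ are fixed by
\begin{equation}
\lambda=\epsilon ws^2\ell^4,\quad \mu=\frac{w^3s^4\ell^6}{N},\quad \max(\lambda,\mu)=1 .
\end{equation}
With $u=X/\ell$ and $v=\ell P$, they define the oscillator
\begin{equation}
h=\tfrac12v^2+\tfrac12\lambda u^2+\tfrac14\mu u^4 ,
\end{equation}
with levels $e_0<e_1<\cdots$ and even, positive, normalized ground state $\phi(u)$. The extra atom enters through
\begin{gather}
\kappa=c\sqrt{\omega\delta},\qquad \theta=\kappa t,\qquad \Lambda=\kappa\ell^2,\notag\\
\rho=\beta\delta\ell,\qquad \beta=cs^2/\sqrt\Omega .
\end{gather}
At $g=g_c$ we have $\lambda=0$, $\mu=1$, $\Lambda\propto\delta^{1/2}N^{1/3}$, and $\rho\propto\delta N^{1/6}$.

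We assume throughout that $\omega$ and $w$ lie in a fixed compact subset of $(0,\infty)$, and that
\begin{equation}
\lambda\ge-\lambda_0,\qquad \ell\ge\ell_0,\qquad 0<\delta\le\delta_0 .\label{assume}
\end{equation}
Here $\lambda_0$ is arbitrary, $\ell_0$ is a large constant, and $\delta_0$ is a small one. This covers the critical window $|g-g_c|=O(N^{-2/3})$, and also a fixed interval of couplings below $g_c$ for all large $N$. The shift $\delta$ may be fixed or depend on $N$. In statements about the dynamics we assume $\Lambda\ge2$, except in Sec.~\ref{sec:below}.

Constants $C$, and those implied by $O(\cdot)$, do not depend on $N$, $g$, or $\delta$. In particular $1/N=O(\ell^{-6})$ and $\epsilon=O(\ell^{-4})$. The pair $(\lambda,\mu)$ ranges over a compact set, on which the potential of $h$ exceeds $u^2/4-C$. On this set the $e_k$ are continuous, $e_1-e_0\ge1/C$, and $\phi$ is bounded in Schwartz space.

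\section{\label{sec:3}Quantum critical effect}

\subsection{Ground state at finite $N$}

The amplitude $D$ will be as small as $\Lambda^{-1/2}$, so we need $G$ to better accuracy than that. On $\mathcal H_N$, Eq.~(\ref{HG}) gives
\[
\tilde y^2+\tilde q^2=2m+1-\frac{2m^2}{N},\qquad[\tilde y,\tilde q]=i\Big(1-\frac{2m}{N}\Big).
\]
We use the first identity to rewrite the term $wm$, and the second to normal order $\tilde B$. The result is the exact formula
\begin{equation}
H_G-E_*=\Omega\tilde B^\dag\tilde B+\frac{\tilde P^2}{2}+\frac{wm^2}{N}+\Big(\epsilon-\frac{\Omega c^2}{N}\Big)m .
\end{equation}
In terms of $r=2m/(ws^2\ell^2)$ it reads
\begin{equation}
\ell^2(H_G-E_*)=\ell^2\Omega\tilde B^\dag\tilde B+\frac{(\ell\tilde P)^2}{2}+\frac{\lambda'r}{2}+\frac{\mu r^2}{4},\label{sos}
\end{equation}
where $\lambda'=\lambda+O(\ell^{-2})$. The last two terms together exceed $r/4+\mu r^2/8-C$.

For $\psi\in\mathcal H_N$, the bound $|\sqrt{1-m/N}-1|\le m/N\le1$ gives
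\[
\|(\tilde b-b)\psi\|^2+\|(\tilde b^\dag-b^\dag)\psi\|^2\le\frac{3\langle m^2\rangle}{N}\le \frac{C\mu\langle r^2\rangle}{\ell^2}.
\]
Equation~(\ref{sos}) therefore controls $P$ and $B$ as well as $\tilde P$ and $\tilde B$. By Eq.~(\ref{modes}), $X^2+n\le C(1+P^2+B^\dag B+m)$. Hence, as forms on $\mathcal H_N$,
\begin{equation}
\ell^2(P^2+B^\dag B)+\frac{X^2+n}{\ell^2}\le C\big[\ell^2(H_G-E_*)+C\big].\label{coercive}
\end{equation}

We also need $H_G$ on smooth vectors. Put $\mathcal N=n+m+1$. For all $m\ge0$, the function $\sqrt{(1-m/N)_+}$ differs from $1$ by at most $m/N$, and from $1-m/2N$ by at most $m^2/2N^2$. Thus
\begin{gather}
\|(\tilde P-P)\psi\|\le \frac CN\|\mathcal N^{3/2}\psi\|,\quad \|V\psi\|\le \frac CN\|\mathcal N^2\psi\|,\label{V1}\\
V\psi=-\frac{\sqrt{\omega w}}{4N}x(y^3+qyq-2y)\psi+O\Big(\frac{\|\mathcal N^3\psi\|}{N^2}\Big).\label{V2}
\end{gather}
Call a family of vectors \emph{regular} if it is bounded in Schwartz space in the variables $(u,\zeta_1)$. On such vectors $X=O(\ell)$, $P=O(1/\ell)$, and $Y,\Pi=O(1)$. Inserting Eq.~(\ref{modes}) into $\epsilon m+V$ and using $\omega c=ws$, we find for regular $\psi$
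\begin{multline}
(H_G-E_*)\psi=\big[\Omega B^\dag B+\ell^{-2}h\\
+\ell^{-3}\pi_3(u)(B+B^\dag)\big]\psi+O(\ell^{-4}).\label{expand}
\end{multline}
Here $\pi_3$ is a cubic polynomial with bounded coefficients, which collects the terms $\epsilon XY$ and $X^3Y/N$.

Next we show that, for each fixed $k$ and $\ell\to\infty$,
\begin{equation}
\ell^2(E_k-E_*)\ge e_k-o(1).\label{lower}
\end{equation}
Otherwise there is a sequence with convergent $(\omega,w,\lambda,\mu)$ on which $\ell^2(E_k-E_*)\le\mathcal E$, where $\mathcal E$ is smaller than the limit of $e_k$. By Eq.~(\ref{coercive}), the lowest $k+1$ eigenvectors have bounded $\langle u^2+v^2+|\zeta|^2\rangle$ and $\langle B^\dag B\rangle\to0$. By compactness, along a subsequence they converge in norm to orthonormal vectors of the form $\varphi_i(u)\chi$.

Let $\psi\to\varphi\chi$ be a fixed normalized combination of them. On Schwartz vectors $\ell\tilde P\to v$ by Eq.~(\ref{V1}), so $\liminf\|\ell\tilde P\psi\|\ge\|v\varphi\|$. On the same common core $r\to u^2$, which implies strong resolvent convergence~\cite{RS}. The distribution of $r$ in $\psi$ thus converges weakly to that of $u^2$ in $\varphi$. The last two terms of Eq.~(\ref{sos}) are uniformly bounded below, so Fatou's lemma applies to them. We obtain $\langle\varphi|h|\varphi\rangle\le\mathcal E$ on a space of dimension $k+1$. This contradicts the min-max principle and proves Eq.~(\ref{lower}).

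Finally, let $\Phi=\ell^{-1/2}\phi(X/\ell)\chi$, and let $\Phi'$ be the projection on $\mathcal H_N$ of
\[
\big[1-\ell^{-3}\Omega^{-1}\pi_3(u)B^\dag\big]\Phi .
\]
The projection commutes with $H_G$, and it changes a regular vector $\psi$ by at most $\|m\psi\|/N=O(\ell^{-4})$. The correction to $\Phi$ cancels the $\ell^{-3}$ term of Eq.~(\ref{expand}), so
\begin{equation}
\|(H_G-E_*-e_0\ell^{-2})\Phi'\|\le C\ell^{-4}.\label{quasi}
\end{equation}
By Eq.~(\ref{lower}), all excited levels lie at least $\ell^{-2}/C$ above $E_*+e_0\ell^{-2}$. The part of $\Phi'$ orthogonal to $G$ therefore has norm $O(\ell^{-2})$. With a suitable phase,
\begin{equation}
\|G-\Phi\|\le C\ell^{-2},\quad E_0=E_*+e_0\ell^{-2}+O(\ell^{-4}).\label{ground}
\end{equation}
At $g_c$ this justifies the quartic oscillator picture~\cite{Liberti,LiWang} with an error $O(N^{-1/3})$ in norm, at any fixed ratio $\omega_0/\omega$.

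\subsection{Dynamics in the normal and super-radiant branches}

We compare the exact evolution with a quadratic one, in the manner of Hepp~\cite{Hepp}. We use the phase-space coordinates $z=(X,P/\kappa,\zeta_1,\zeta_2)$. The matrix $M$ of a Gaussian unitary $U$ is defined by $U^\dag zU=Mz$~\cite{Folland}. The Appendix shows that $e^{-iQ_\pm t}$ has the matrix
\begin{align}
S_+(t)&=Z_+[\mathsf R(\kappa_+t)\oplus\mathsf R(\Omega_+t)]Z_+^{-1},\notag\\
S_-(t)&=Z_-[\mathsf H(\kappa_-t)\oplus\mathsf R(\Omega_-t)]Z_-^{-1},\label{flows}
\end{align}
where
\[
\mathsf R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\quad
\mathsf H(\theta)=\begin{pmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{pmatrix}.
\]
Here $Z_\pm=1+O(\kappa)$, $\kappa_\pm=\kappa[1+O(\delta)]$, and $\Omega_\pm=\Omega+O(\delta)$. The soft mode oscillates in the normal branch $H_+$. In the super-radiant branch $H_-$ it is an inverted oscillator, a known model of an unstable environment~\cite{BKZ}.

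Let $\|\psi\|_*$ be the largest of the norms $\ell^{-j}\|z_{i_1}\cdots z_{i_j}\psi\|$ with $0\le j\le4$. Equation~(\ref{V1}) gives $\|(\epsilon m+V)\psi\|\le C\ell^{-2}\|\psi\|_*$. By Eq.~(\ref{flows}), $e^{-iQ_+t}$ increases $\|\psi\|_*$ by at most a factor $C$, and $e^{-iQ_-t}$ by at most $Ce^{8\kappa|t|}$. We apply Duhamel's formula to each branch in turn. For Schwartz $\psi$ and $t\ge0$,
\begin{equation}
\big\|\big[e^{iH_-t}e^{-iH_+t}-U(t)\big]\psi\big\|\le \frac{Ce^{8\kappa t}}{\Lambda}\|\psi\|_*,\label{duhamel}
\end{equation}
where $U(t)=e^{iQ_-t}e^{-iQ_+t}$.

Fix any $\Theta>0$, on which the constants and $\delta_0$ may now depend. Since $\|\Phi\|_*\le C$, Eqs.~(\ref{ground}) and (\ref{duhamel}) give
\begin{equation}
D(t)=\langle\Phi|U(t)|\Phi\rangle+O(1/\Lambda),\qquad 0\le\theta\le\Theta .\label{Dquad}
\end{equation}
In this range $(\Omega_+-\Omega_-)t=O(\kappa)$, so the matrix of $U(t)$ is
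\begin{equation}
M=S_-(-t)S_+(t)=[\mathsf H(-\theta)\mathsf R(\theta)]\oplus1+O(\kappa).\label{M}
\end{equation}
We write its first column as $(A,-F,\xi_1,\xi_2)$ and set $\xi=\xi_1+i\xi_2$. Then $A=\alpha(\theta)+O(\kappa)$ and $F=f(\theta)+O(\kappa)$, where
\begin{align}
\alpha(\theta)&=\cosh\theta\cos\theta+\sinh\theta\sin\theta,\notag\\
f(\theta)&=\sinh\theta\cos\theta+\cosh\theta\sin\theta .
\end{align}
Two finer estimates are derived in the Appendix:
\begin{gather}
\xi=\beta\delta\big[1+\alpha(\theta)-2e^{i\Omega t}\cos\theta+O(\kappa)\big],\label{xi}\\
dF/d\theta=2\cosh\theta\cos\theta+O(\kappa).\label{dF}
\end{gather}

\section{\label{sec:4}Collapse and revival of the Loschmidt echo}

A geometric picture guides the calculation. In the plane $(X,P/\kappa)$ the initial state is a needle of aspect ratio $\Lambda$ along the $X$ axis. The normal branch turns it to the slope $-\tan\theta$. The super-radiant branch stretches it and tilts it to the slope $\tanh\theta$. Crossed needles overlap little, but the overlap is large whenever the slopes agree.

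We fix $\sigma_0>0$ and a small $\eta>0$. Constants in this section, including $\delta_0$, may depend on them.

\subsection{Collapse}

Let $t=\sigma/(\kappa\Lambda)$ with $0\le\sigma\le\sigma_0$. The vectors $e^{\mp i\sigma u^2/2}\Phi$ are regular, and they solve the Schr\"odinger equation with Hamiltonian $\pm\kappa^2X^2/2$. By Eqs.~(\ref{modes}) and (\ref{expand}), this Hamiltonian differs from $H_\pm-E_*$ by $O(\ell^{-2}+\delta\ell)$ on these vectors. The accumulated error is $O(\Lambda^{-2}+\ell^{-1})$, and hence
\begin{equation}
L(t)=\Big|\int\phi(u)^2e^{-i\sigma u^2}du\Big|^2+O(\Lambda^{-1/2}).\label{collapse}
\end{equation}
At $g_c$ the collapse takes a time of order $1/(\delta N^{1/3})$. It is Gaussian only for $\sigma\ll1$. By stationary phase, the leading term decays as $\pi\phi(0)^4/\sigma$ for large $\sigma$.

\subsection{Floor}

Suppose that $\theta\le\Theta$ and $|f(\theta)|\ge\eta$. The Wigner function of $\Phi$ is $W=W_\phi(u,v)\,e^{-|\zeta|^2}/\pi$, with $W_\phi$ bounded in Schwartz space. With $dz$ the Liouville measure,
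\begin{equation}
|\langle\Phi|U|\Phi\rangle|^2=(2\pi)^2\int W(z)W(Mz)\,dz .\label{moyal}
\end{equation}
By Eqs.~(\ref{M}) and (\ref{xi}), the point $Mz$ has the coordinates
\begin{align*}
u'&=Au+O(1/\Lambda)\,v+O(\kappa/\ell)\,\zeta,\\
v'&=-\Lambda Fu+O(1)\,v+O(\kappa\Lambda/\ell)\,\zeta,\\
\zeta'&=O(\delta\ell)\,u+O(1/\ell)\,v+[1+O(\kappa)]\,\zeta .
\end{align*}
We replace the integration variable $u$ by $v'$, with Jacobian $1/(\Lambda|F|)$. Writing $J=|v|+|v'|+|\zeta|$, we have $|u|\le C(1/\Lambda+\kappa/\ell)J$. Since $1/\ell=\sqrt{\kappa/\Lambda}$, it follows that
\[
|u|+|u'|+|\zeta'-\zeta|\le C(\kappa+1/\Lambda)J .
\]
The gradient of the integrand with respect to $(u,u',\zeta')$ decays faster than any power of $J$, uniformly. We may therefore set $u=u'=0$ and $\zeta'=\zeta$, with an error $O(\kappa+1/\Lambda)$ in the integral. Now $\int W_\phi(0,v)dv=\phi(0)^2$ and $\int e^{-2|\zeta|^2}d^2\zeta=\pi/2$. Together with Eq.~(\ref{Dquad}), this gives
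\begin{equation}
L(t)=\frac1\Lambda\left[\frac{2\pi\phi(0)^4}{|f(\theta)|}+O(\kappa+\Lambda^{-1/2})\right].\label{floor}
\end{equation}

For comparison, $n/\ell^2$ is distributed in $G$ asymptotically as $\omega c^2u^2/2$, so $\gamma\ge\ell^4/C$. Continued to these times, Eq.~(\ref{gauss}) would give at most $\exp(-\Lambda^2\theta^2/C)$. The true LE is of order $1/\Lambda$.

The proof applies unchanged to $U=e^{i\Omega B^\dag Bt}e^{-iQ_\pm t}$. The return probabilities $|\langle G|e^{-iH_\pm t}|G\rangle|^2$ therefore obey Eq.~(\ref{floor}), with $f=\sin\theta$ for $H_+$ and $f=\sinh\theta$ for $H_-$. In the first case the floor has the minimum $2\pi\phi(0)^4/\Lambda$ to leading order. At $g_c$ this is the $N^{-1/3}$ law of Ref.~\cite{Hwang}, now with its amplitude. For $\mu\to0$ it becomes $2/\Lambda$, in agreement with Ref.~\cite{Wang}.

\subsection{Revivals}

The positive zeros of $f$ are the roots of
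\begin{equation}
\tan\theta_k+\tanh\theta_k=0,
\end{equation}
namely $\theta_1\approx2.365$, $\theta_2\approx5.498$, and so on. At these roots
\begin{equation}
\alpha_k\equiv\alpha(\theta_k)=\frac{\cos\theta_k}{\cosh\theta_k},\qquad \alpha_k^2=\frac1{\cosh2\theta_k}.
\end{equation}
Moreover $\cos^2\theta_k>1/2$, and $|\alpha_k|<0.31$ because $\theta_k>\pi/2$. Thus $2|\cos\theta_k|-|1+\alpha_k|>0.1$. In a small fixed neighborhood of each $\theta_k\le\Theta$, Eq.~(\ref{xi}) then gives
\begin{equation}
|A|\ge1/C,\qquad \ell|\xi|\ge\rho/20 .\label{nondeg}
\end{equation}

In this neighborhood we factorize $U=U_1U_2U_3U_4$. Let $\mathcal D(\xi)$ be the unitary that displaces $\zeta$ by $\xi$, and set
\begin{gather*}
U_1=e^{-i\kappa FX^2/2A}\,\mathcal D(\xi X/A),\\
(U_2\psi)(X)=|A|^{-1/2}\psi(X/A).
\end{gather*}
The matrix of $U_1U_2$ has the same first column as $M$. Up to $O(\kappa)$, both matrices are direct sums of a bounded soft block and the identity. The matrix of $(U_1U_2)^\dag U$ therefore has this form too, and it fixes the first basis vector. Being canonical, it preserves $P$. It maps $X$ to $X+d_0P+\mathbf d\cdot\zeta$, with $d_0=O(1/\kappa)$ and $\mathbf d=O(\kappa)$. The unitary
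\[
U_4=\exp[-i(d_0P^2/2+P\,\mathbf d\cdot\zeta)]
\]
acts in the same way on $X$ and $P$. The remaining factor $U_3$ thus acts on the gapped mode alone, with matrix $1+O(\kappa)$.

Since $\|(U_4-1)\Phi\|\le C(1/\Lambda+\kappa/\ell)$, the substitution $X=\ell Au$ yields
\begin{multline}
|D|=\sqrt{|A|}\,\Big|\int\phi(u)\phi(Au)\,e^{-i\Lambda AFu^2/2}\\
\times\langle\chi|\mathcal D(\ell\xi u)U_3|\chi\rangle\,du\Big|+O(1/\Lambda+\kappa/\ell).\label{factor}
\end{multline}
The last matrix element is an overlap of Gaussian states whose covariances differ by $O(\kappa)$. Up to a constant phase it equals $e^{-\ell^2|\xi|^2u^2/4}+O(\kappa)$, and its modulus is at most $e^{-\ell^2|\xi|^2u^2/8}$.

By Eq.~(\ref{dF}), $F$ has a simple zero at a time $t_k=[\theta_k+O(\kappa)]/\kappa$. Put $t=t_k+\sigma/(\kappa\Lambda)$ with $|\sigma|\le\sigma_0$. Then $A=\alpha_k$ and $\Lambda AF/2=\sigma\cos^2\theta_k$, up to errors $O(\kappa+1/\Lambda)$. Up to a relative error of the same order, $\ell^2|\xi|^2/4$ equals
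\begin{equation}
\Gamma=\tfrac14\rho^2\big|1+\alpha_k-2e^{i\Omega t}\cos\theta_k\big|^2 .
\end{equation}
We arrive at the line shape of the $k$th revival, valid uniformly in $\rho$:
\begin{multline}
L(t)=|\alpha_k|\,\Big|\int\phi(u)\phi(\alpha_ku)\,e^{-(\Gamma+i\sigma\cos^2\theta_k)u^2}du\Big|^2\\
+O(\kappa+1/\Lambda).\label{revival}
\end{multline}

If $\Lambda\to\infty$ and $\rho\to0$, then $\kappa\to0$ and the peak height tends to
\begin{equation}
R_k=|\alpha_k|\Big[\int\phi(u)\phi(\alpha_ku)\,du\Big]^2>0 .\label{height}
\end{equation}
At $g_c$ this regime is $N^{-2/3}\ll\delta\ll N^{-1/6}$, and $R_k$ is a pure number, independent of $\omega$, $\omega_0$, and $\delta$.

For $\lambda\ge0$, the equation $h\phi=e_0\phi$ shows that $\phi$ is first concave and then convex on $u>0$, and hence decreasing. Thus $\phi(\alpha_ku)\ge\phi(u)$ and $R_k\ge|\alpha_k|$. In particular $R_1>0.13$ at the critical point. On the normal side of the critical window, where $\mu\to0$ and $\phi$ is Gaussian,
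\begin{equation}
R_k=\frac{2|\alpha_k|}{1+\alpha_k^2},\qquad R_1\approx0.26 .
\end{equation}

For large $\rho$ we use the Gaussian upper bound in Eq.~(\ref{factor}). With Eq.~(\ref{nondeg}) and $\rho^2\le C\Lambda$, it gives $|D|\le C/\rho$ near each $\theta_k$. Away from the $\theta_k$, Eq.~(\ref{floor}) applies. Hence
\begin{equation}
L(t)\le C/\rho^{2}\qquad\text{for all }\eta\le\theta\le\Theta .\label{norevival}
\end{equation}
At $g_c$ the revivals therefore disappear when $\delta\gg N^{-1/6}$. The needles still align, but the two branches displace the gapped polariton by distinguishable amounts.

Consequently no function of $\delta N^{2/3}$ and $\theta$ alone approximates the LE uniformly as $\delta\to0$ and $N\to\infty$. Along both $\delta=N^{-1/3}$ and $\delta=N^{-1/12}$ that variable diverges. Yet the peak heights tend to $R_k$ in the first case and to zero in the second.

\section{\label{sec:5}Threshold for the cloud chamber effect}

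A cloud chamber should keep its track. The two branch states can be told apart with error probability $(1-\sqrt{1-L})/2\le L/2$, so we ask when $L$ is small at almost all times. The spectra of $H_\pm$ are discrete. Thus $D$ is almost periodic, and the mean
\[
\overline L=\lim_{T\to\infty}\frac1T\int_0^TL(t)\,dt
\]
exists. The difficulty is that the super-radiant branch soon leaves the region where it is nearly quadratic. We avoid following it by using an estimate that holds for arbitrary states.

\subsection{A bound independent of the state}

Let $\psi_\pm$ be unit vectors, and let $\varrho$ be the average of $U(t)|\psi_+\rangle\langle\psi_+|U(t)^\dag$ over $0\le t\le T$. Then $\langle\psi_-|\varrho|\psi_-\rangle^2\le\mathrm{Tr}\,\varrho^2$. Let $W$ now be the Wigner function of $\psi_+$. As in Eq.~(\ref{moyal}),
\[
\mathrm{Tr}\,\varrho^2=\frac{(2\pi)^2}{T^2}\int_0^T\!\!\!\int_0^T\! dt\,dt'\!\int W(z)W(M_{t't}z)\,dz ,
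\]
where $M_{t't}=S_+(-t')S_-(t'-t)S_+(t)=M_{tt'}^{-1}$.

We estimate this by a Schur test. Let $j(z)$ be the length of the soft part of $Z_+^{-1}z$, which is invariant under $S_+$. For $z'=M_{t't}z$ and almost every $z$,
\[
2|W(z)W(z')|\le W(z)^2\frac{j(z)^{1/4}}{j(z')^{1/4}}+W(z')^2\frac{j(z')^{1/4}}{j(z)^{1/4}} .
\]
The two terms contribute equally, and $(2\pi)^2\int W^2dz=1$. With $\tau=t'-t$ we obtain
\begin{equation}
\mathrm{Tr}\,\varrho^2\le\sup_z\int_{-\infty}^{\infty}\!\frac{d\tau}{T}\int_0^T\!\frac{dt}{T}\left[\frac{j(z)}{j(S_-(\tau)S_+(t)z)}\right]^{1/4}\!,\label{schur}
\end{equation}
where the supremum is over $j(z)>0$.

The denominator is at least $|\mathcal P(t)|$, where $\mathcal P(t)$ is the first component of $Z_+^{-1}S_-(\tau)S_+(t)z$. By Eq.~(\ref{flows}),
\[
\mathcal P(t)=A_1\cos(\kappa_+t+\vartheta_1)+A_2\cos(\Omega_+t+\vartheta_2).
\]
The $(1,1)$ entry of $Z_+^{-1}S_-(\tau)Z_+$ is $[1+O(\kappa)]\cosh\kappa_-\tau$ for every $\tau$. Therefore $A_1\ge\frac12j(z)\cosh\kappa_-\tau$.

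Suppose $\kappa T\ge4\pi$. At the first maximum $t$ of the slow cosine, the fast terms cancel in $\mathcal P(t)+\mathcal P(t+\pi/\Omega_+)$, and this sum is at least $A_1$. Hence $\max_{[0,T]}|\mathcal P|\ge A_1/2$.

We now use the Tur\'an-Nazarov inequality~\cite{Nazarov}. If $\mathcal P$ is a linear combination of $k$ exponentials $e^{i\nu t}$ with real frequencies, and $E$ is a subset of positive measure of an interval $I$, then
\[
\sup_I|\mathcal P|\le(C_0|I|/|E|)^{k-1}\sup_E|\mathcal P| ,
\]
with an absolute constant $C_0$. Taking $k=4$, the part of $[0,T]$ where $|\mathcal P|\le\varepsilon A_1$ has measure at most $C\varepsilon^{1/3}T$, for every $\varepsilon>0$. Since $1/4<1/3$, the mean of $|\mathcal P|^{-1/4}$ is at most $CA_1^{-1/4}$.

The $\tau$ integral in Eq.~(\ref{schur}) now converges and gives $\mathrm{Tr}\,\varrho^2\le C/(\kappa T)$. Thus, for all unit vectors $\psi_\pm$,
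\begin{equation}
\frac1T\int_0^T|\langle\psi_-|U(t)|\psi_+\rangle|^2dt\le\frac{C}{\sqrt{\kappa T}} .\label{universal}
\end{equation}
For $\kappa T<4\pi$ this bound is trivial.

\subsection{Above the threshold}

Take any $t_0$ and set $\psi_\pm=e^{-iH_\pm t_0}G$, so that
\[
D(t_0+t)=\langle\psi_-|e^{iH_-t}e^{-iH_+t}|\psi_+\rangle .
\]
Conservation of $H_+$, together with Eqs.~(\ref{coercive}) and (\ref{ground}) for $G$, gives in the state $\psi_+$
\[
\langle H_G-E_*\rangle+\delta\langle n\rangle\le C(\ell^{-2}+\delta\ell^2)\le C\delta\ell^2 .
\]
Applying Eq.~(\ref{coercive}) to $\psi_+$, we get $\langle H_G-E_*\rangle\ge-C\ell^{-2}$. It follows that $\langle n\rangle\le C\ell^2$ and $\langle P^2+B^\dag B\rangle\le C\delta\ell^2$. Since $cX=x/\sqrt\omega-sY$, the operator $K=|z|^2/\ell^2$ satisfies $\langle K\rangle\le C$, however large $t_0$ is.

Let $\psi'$ be the spectral projection of $\psi_+$ on $K\le\Lambda^{1/4}$. Then $\|\psi_+-\psi'\|\le C\Lambda^{-1/8}$. The operator $K$ is a harmonic oscillator with level spacings $2/\Lambda$ and $2/\ell^2$, so each $z_i$ raises it by at most $2$. This gives $\|\psi'\|_*\le C\Lambda^{1/2}$. For $0\le t\le T_0=\ln\Lambda/(32\kappa)$, Eq.~(\ref{duhamel}) applied to $\psi'$ now yields
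\[
D(t_0+t)=\langle\psi_-|U(t)|\psi_+\rangle+O(\Lambda^{-1/8}).
\]
We insert Eq.~(\ref{universal}), and cover a longer interval by windows of length $T_0$. For every $t_0$ and every $T\ge T_0$,
\begin{equation}
\frac1T\int_{t_0}^{t_0+T}L(t)\,dt\le\frac{C}{\sqrt{\ln\Lambda}} .\label{longtime}
\end{equation}
No assumption about ergodicity or level spacings has been made.

\subsection{\label{sec:below}Below the threshold}

Now let $|g-g_c|$ and $\delta$ both be $O(N^{-2/3})$. The operators $H_\pm$ are themselves Dicke Hamiltonians in the critical window. Their values of $E_*$ differ from that of $H_G$ by $O(\delta)$, their widths are comparable to $\ell$, and their parameters $\mu$ are bounded below.

For such $\mu$, the potential of $h$ exceeds any given harmonic potential up to a constant. Hence $e_k/k\to\infty$ uniformly. Equations~(\ref{quasi}) and (\ref{ground}) give
\[
\|(H_\pm-E_0)\Phi'\|\le C\ell^{-4}+\delta\|n\Phi'\|\le C\ell^{-2}.
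\]
We apply Eq.~(\ref{lower}) to $H_\pm$ and use $\|G-\Phi'\|\to0$. For each large fixed $k$ and all large $N$, the part of $G$ outside the lowest $k$ levels of $H_\pm$ then has norm at most $\nu_k$, where $k\nu_k\to0$.

At all times, $D(t)$ is therefore within $2\nu_k$ of a sum $d(t)$ of at most $k^2$ exponentials with distinct frequencies. By the Cauchy-Schwarz inequality, the mean of $|d|^2$ is at least $|d(0)|^2/k^2$. Thus
\[
\overline L^{\,1/2}\ge\frac{1-2\nu_k}{k}-2\nu_k .
\]
For a large fixed $k$, the right side is positive and independent of $N$.

In the critical window $\Lambda^2$ is comparable to $\delta N^{2/3}$. We combine the last bound, applied along subsequences, with Eq.~(\ref{longtime}). For $N\to\infty$ with $|g-g_c|=O(N^{-2/3})$ and $0<\delta\le\delta_0$,
\begin{equation}
\overline L\to0\quad\Longleftrightarrow\quad\delta N^{2/3}\to\infty .\label{threshold}
\end{equation}

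For orientation, the parameters of Ref.~\cite{Huang} are $\omega_0=1.44\omega$ and $\delta=10^{-3}\omega$. At $g_c$ they give $\Lambda\approx0.038N^{1/3}$ and $\rho\approx2.4\times10^{-4}N^{1/6}$. The crossover $\Lambda=1$ lies near $N=2\times10^4$, and $\rho$ stays small for many decades of $N$ beyond it.

\section{\label{sec:6}Conclusion with a remark}

We have replaced the short-time law (\ref{gauss}) by formulas with controlled errors that hold at the critical point itself. Two thresholds govern the ensemble as a detector. For $\delta\gg N^{-2/3}$, and only then, it records the state of the extra atom at almost all times. For $\delta\ll N^{-1/6}$ this record is partly erased at the times $t_k$, by a universal amount. For $\delta\gg N^{-1/6}$ the gapped polariton protects the record at these times too.

The pointwise formulas hold for bounded $\theta$, and we have not evaluated the constants in the error terms. We do not claim that the logarithmic rate in Eq.~(\ref{longtime}) is optimal. Initial states on the super-radiant side beyond the critical window are not covered.

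We remark finally that our statements concern the lossless effective model of Ref.~\cite{Huang}. Its dispersive coupling requires the detuning of the extra atom to be much larger than $\delta\langle n\rangle$, so this detuning must grow with $N$. The model also omits the diamagnetic term~\cite{Rzazewski}. Engineered Dicke models, such as the Raman scheme of Ref.~\cite{Dimer}, are therefore the natural place to look for the revivals.

\appendix

\section{Bogoliubov transformation of the two branches}

\subsection{Normal modes}

Let $\mathbf x=(X,Y)^T$, $\mathbf p=(P,\Pi)^T$, and $\mathbf k=(c,s)^T$. Up to a constant, $Q_\pm=\frac12\mathbf p^T\mathsf T_\pm\mathbf p+\frac12\mathbf x^T\mathsf K_\pm\mathbf x$, with
\[
\mathsf T_\pm=1\pm\frac\delta\omega\mathbf k\mathbf k^T,\qquad
\mathsf K_\pm=\mathrm{diag}(0,\Omega^2)\pm\delta\omega\,\mathbf k\mathbf k^T .
\]
Let $\mathsf O=1+O(\delta)$ be the rotation that diagonalizes $\mathsf T^{1/2}\mathsf K\mathsf T^{1/2}$. The canonical change $\mathbf x=\mathsf T^{1/2}\mathsf O\mathbf x'$, $\mathbf p=\mathsf T^{-1/2}\mathsf O\mathbf p'$ turns $Q_\pm$ into
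\[
\tfrac12\big(P'^2\pm\kappa_\pm^2X'^2+\Pi'^2+\Omega_\pm^2Y'^2\big).
\]
The columns of $\mathsf T^{1/2}\mathsf O$ are eigenvectors of $\mathsf T\mathsf K$, and the first column of $\mathsf T\mathsf K$ is $\pm\delta\omega c\,\mathbf k+O(\delta^2)$. Nondegenerate perturbation theory gives $\kappa_\pm^2=\kappa^2+O(\delta^2)$ and $\Omega_\pm=\Omega+O(\delta)$. The soft eigenvector is proportional to $(1,\mp\delta cs^2/\Omega)+O(\delta^2)$.

Define $Z_\pm$ by $z=Z_\pm z'$, where
\[
z'=\big(X',\,P'/\kappa_\pm,\,\sqrt{\Omega_\pm}\,Y',\,\Pi'/\sqrt{\Omega_\pm}\big).
\]
This gives Eq.~(\ref{flows}). The matrices $Z_\pm$ do not mix positions with momenta. The $(2,4)$ entry of $Z_\pm-1$ is $O(\delta/\kappa)=O(\kappa)$, the $(4,2)$ entry is $O(\delta\kappa)$, and all others are $O(\delta)$.

\subsection{First column of the echo matrix}

Identify $\zeta$ with $\zeta_1+i\zeta_2$. For a vector with soft part $O(1)$ and $\zeta=O(\delta)$, the soft eigenvector gives
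\[
\zeta'=\zeta\pm\beta\delta X+O(\delta\kappa),
\]
and $\zeta'$ evolves with the factor $e^{-i\Omega_\pm t}$. We follow the vector $(1,0,0,0)$, dropping terms $O(\delta\kappa)$ in $\zeta$. After $S_+(t)$ it has $\zeta=\beta\delta(e^{-i\Omega t}-\cos\theta)$. In the normal coordinates of $Q_-$ this is $\zeta'=\beta\delta(e^{-i\Omega t}-2\cos\theta)$. The backward flow multiplies $\zeta'$ by $e^{i\Omega t}$, and the return to $\zeta$ adds $\beta\delta\alpha(\theta)$. This proves Eq.~(\ref{xi}).

Finally, $dM/dt=S_-(-t)\,\mathsf A\,S_+(t)$, where $\mathsf A$ generates the flow of $2\delta n$. The second component of $\mathsf Az$ is $-2\kappa(X+sY/c)$, and the other rows of $\mathsf A$ are $O(\delta)$. The first column of $\mathsf AS_+(t)$ is therefore $(0,-2\kappa\cos\theta,0,0)+O(\kappa^2)$. Multiplication by $S_-(-t)$ gives Eq.~(\ref{dF}).

\end{document}
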